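\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\vare}{\varepsilon}
\newcommand{\add}{{\rm add}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\area}{{\rm area}}
\newcommand{\Hit}{{\rm Hit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Almost Borel partitions of space into unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $\bbR^3$ has a partition into unit circles which is Borel
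outside a meager null set. Under Martin's Axiom there is also a
universally measurable partition into unit circles.
\end{abstract}

\maketitle

\section{Introduction}
Conway and Croft \cite[Appendix]{CC} proved in 1964 that $\bbR^3$ can be
partitioned into circles of radius $1$. Their argument is a transfinite
induction, and so is that of Jonsson and W\"astlund \cite{JW}, who made
the circles pairwise unlinked. If the radii are allowed to vary, then
there is an explicit partition, found by Szulkin \cite{Sz}. Hamkins
\cite{Ha} asked whether a partition into {\em unit\/} circles can be
Borel; see Fatalini \cite{Fat} for the history. Cobb \cite{Co} showed that
the circles cannot depend continuously on the point, while Asimov, Frick,
Harrison and Pegden \cite{AFHP} gave an explicit partition of an open
subset of $\bbR^3$. Fatalini \cite{Fat} obtained partitions of $\bbR^3$
into unit circles in models of ZF without a well-ordering of the reals,
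and a coanalytic one under $V=L$.

The subject of this article is the measure and category versions of
Hamkins's question: can the map which assigns to a point its circle be
Lebesgue measurable, or Baire measurable? The classical induction does not
help here, because it can only avoid fewer than continuum many circles. A
measurable partition includes a Borel family of circles covering almost
all of the space. So one has to produce such a family, and at the same
time leave room for a further circle through {\em every\/} point that it
misses. As far as we know, even the first task had not been carried out.

We answer both questions positively. More precisely,
\begin{itemize}
\item for every $\sigma$--finite Borel measure $\mu$ on $\bbR^3$ there is
  a partition into unit circles with a Borel subfamily covering all of
  $\bbR^3$ except for a meager $\mu$--null set (Theorem \ref{main}), and
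\item under CH or Martin's Axiom there is a single partition which is
  measurable with respect to all such $\mu$ (Theorem \ref{univ}).
\end{itemize}
Taking products with $\bbR^{n-3}$ gives the same in every dimension
$n\geq 3$.

The closest earlier results concern straight segments. Larman \cite{La}
found a compact set of disjoint segments in $\bbR^3$ whose endpoints have
positive measure. Ambrosio, Kirchheim and Pratelli \cite{AKP} improved
this to a set of full measure in a cube meeting each member of a family of
disjoint open segments in one point. Our Lemma \ref{generic} is a
counterpart of these examples for circles. To get it we use only circles
lying in vertical planes and centered at even integer heights. One change
of the vertical coordinate straightens all of them at once, and this
reduces the problem to a planar statement on Nikodym sets, Lemma
\ref{nikodym}. That statement is not new in substance: it belongs to the
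circle of results of Nikodym \cite{Ni}, Davies \cite{Da}, Falconer
\cite{Fa} and, for general measures, Cs\"ornyei \cite{Cs}. We prove the
version we need by the usual Venetian blind method. For the use of Baire
category in place of an explicit iteration compare K\"orner \cite{Ko}.

Our construction discards a set of small measure infinitely many times,
and we do not know how to avoid it. Thus Hamkins's question itself remains
open. Theorem \ref{main} shows that a negative answer cannot come from an
argument which ignores meager sets and the null sets of a fixed measure.
\bigskip

\noindent {\bf Notation and Terminology}\qquad For descriptive set theory
we follow Kechris \cite{Ke}. The unit circle of $\bbR^2$ is called $\bbT$,
and $\con=2^{\aleph_0}$. A function is {\em simple\/} if it is Borel and
has finite range.

A family of non-empty compact subsets of a Euclidean space is {\em
Borel\/} (or {\em compact\/}) if it is such with respect to the Hausdorff
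metric. By the Luzin--Souslin theorem, injective Borel images of Borel
sets are Borel. Hence the union of a Borel family of pairwise disjoint
compact sets is Borel, and so is the map sending a point of the union to
the member containing it. A partition of $\bbR^3$ into circles is {\em
$\mu$--measurable\/} ({\em Baire measurable\/}) if the map sending a point
to its circle is such.

The cardinals $\add(\cN)$ and $\cov(\cM)$ are as in Bartoszy\'nski and
Judah \cite{BJ}. We use the following standard facts about them. For any
Borel probability measure on a Polish space, a union of fewer than
$\add(\cN)$ null sets is null. In a non-empty Polish space, fewer than
$\cov(\cM)$ open dense sets have a common point. Finally,
$\aleph_1\leq\add(\cN)\leq\cov(\cM)\leq\con$, and Martin's Axiom implies
$\add(\cN)=\con$.

\section{Some Preparations}

We will work in the slab $S=\bbR^2\times[-1,1]$. For a compact $E\subseteq
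S$ and $\rho>0$ let $E^{+\rho}=\{y\in S:\dist(y,E)\leq\rho\}$.

\begin{definition}
\label{wedge}
A {\em wedge\/} is a set of the form
\[V(p,e,s)=\{(p+\tau e,\,s|\tau|):-1\leq\tau\leq 1\},\]
where $p\in\bbR^2$, $e\in\bbT$ and $s\in\{-1,1\}$. Let
$\Psi:\bbR^3\longrightarrow S$ be the continuous map given by
\[\Psi(z,y)=\big(z,\,(-1)^k\sqrt{1-(y-2k)^2}\big)\quad\mbox{ for }
z\in\bbR^2,\ k\in{\mathbb Z},\ |y-2k|\leq 1.\]
\end{definition}

\begin{lemma}
\label{lift}
If $\cV$ is a family of pairwise disjoint wedges, then there is a family
$\cV^*$ of pairwise disjoint unit circles with
$\bigcup\cV^*=\Psi^{-1}[\bigcup\cV]$. The assignment $\cV\mapsto\cV^*$
preserves inclusion and takes Borel families to Borel families. Also,
$\Psi$--preimages of meager sets are meager.
\end{lemma}

\begin{proof}
The preimage of $V=V(p,e,s)$ is the union of the unit circles
\[C_k(V)=\{(p+\tau e,y):\tau^2+(y-2k)^2=1\}\quad\mbox{ with }(-1)^k=s.\]
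(For $\tau=0$ note that an odd integer equals $2k\pm1$ for exactly one $k$
of each parity.) These circles are disjoint, as their centers are at least
$4$ apart. Let $\cV^*$ consist of all of them, for $V\in\cV$. Each map
$V\mapsto C_k(V)$ is continuous and injective on the wedges with
$s=(-1)^k$, so $\cV^*$ is Borel if $\cV$ is. Finally, $\Psi$ maps each set
$\bbR^2\times(n,n+1)$, $n\in{\mathbb Z}$, homeomorphically onto an open
subset of $S$.
\end{proof}

So it is enough to partition $S$ into wedges. We parametrize the wedges
passing through a given point as follows.

\begin{definition}
\label{marked}
For $x=(z,u)\in S$ let $r(x)=|u|$, and let $s(x)=1$ if $u\geq 0$ and
$s(x)=-1$ otherwise. For $e,w\in\bbT$, $|\tau|\leq 1$ and $\eta>0$ put
\[\begin{array}{rcl}
\gamma(x,e,\tau)&=&\big(z+(\tau-r(x))e,\ s(x)|\tau|\big),\\
W(x,e)&=&\{\gamma(x,e,\tau):|\tau|\leq 1\},\\
W^\eta(x,e)&=&\{\gamma(x,e,\tau):|\tau|\leq 1\mbox{ and }
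|\tau-r(x)|\geq\eta\},\\
\pi_w(x)&=&z-|u|w.
\end{array}\]
For $f:S\longrightarrow\bbT$ and $E\subseteq S$ let
$\Hit(f,E)=\{x\in S:W(x,f(x))\cap E\neq\emptyset\}$.
\end{definition}

Thus $W(x,e)=V(\pi_e(x),e,s(x))$ is a wedge through $x=\gamma(x,e,r(x))$,
and $W(x,e)\setminus\{x\}=\bigcup_{\eta>0}W^\eta(x,e)$. The following
observations will be used without further comment.
\begin{itemize}
\item $|\gamma(x,e,\tau)-\gamma(x,e',\tau)|\leq 2|e-e'|$.
\item $|\gamma(x,e,\tau)-x|\leq 2|\tau-r(x)|$, so $W(x,e)\setminus
  W^\eta(x,e)$ lies within $2\eta$ of $x$.
\item If $s$ is continuous on $Q\subseteq S$, then $\gamma$ is continuous
  on $Q\times\bbT\times[-1,1]$. Hence, for compact $E$, the conditions
  $W(x,e)\cap E=\emptyset$ and $W^\eta(x,e)\cap E=\emptyset$ define
  relatively open subsets of $Q\times\bbT$. In particular, $\Hit(f,E)$ is
  Borel if $f$ is.
\end{itemize}

\begin{lemma}
\label{proj}
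Let $x\in S$ and $e,w\in\bbT$.
\begin{enumerate}
\item[(a)] If $y\in V(p,w,s)$, then $\pi_w(y)=p$ or $\pi_{-w}(y)=p$.
\item[(b)] For every $\tau\in[-1,1]$ there is $v\in\{w,-w\}$ such that
\[\pi_w(\gamma(x,e,\tau))=\pi_v(x)+(\tau-r(x))(e-v).\]
\item[(c)] For each wedge $V$, there are at most two $e\in\bbT$ such that
  $W(x,e)\setminus\{x\}$ meets $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)\quad The point $(p+\tau w,s|\tau|)$ is mapped to $p$ by $\pi_w$ if
$\tau\geq0$, and by $\pi_{-w}$ if $\tau\leq 0$.
\medskip

\noindent (b)\quad Let $x=(z,u)$ and $r=r(x)$. The left-hand side is
$z+(\tau-r)e-|\tau|w$. It equals $(z-rw)+(\tau-r)(e-w)$ for $\tau\geq 0$,
and $(z+rw)+(\tau-r)(e+w)$ for $\tau\leq 0$.
\medskip

\noindent (c)\quad Let $V=V(p,w,s)$ and suppose that
$W(x,e)\setminus\{x\}$ meets $V$. By (a) and (b) (the latter for $w$ or
$-w$) we have $p=\pi_v(x)+t(e-v)$ for some $v\in\{w,-w\}$ and $t\neq 0$.
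Each $v$ allows at most one $e$. Indeed, if $p=\pi_v(x)$ then $e=v$.
Otherwise $e\neq v$ and $e$ lies on the line through $v$ parallel to
$p-\pi_v(x)$, which meets $\bbT\setminus\{v\}$ at most once.
\end{proof}

\begin{definition}
\label{perm}
A compact set $K\subseteq S$ is {\em permeable\/} if for every $x\in S$
and $\eta>0$ the open set $\{e\in\bbT:W^\eta(x,e)\cap K=\emptyset\}$ is
dense in $\bbT$. A {\em block\/} is a compact family of pairwise disjoint
wedges whose union is permeable.
\end{definition}

\begin{lemma}
\label{basic}
\begin{enumerate}
\item[(a)] Wedges are permeable, and so are finite unions of permeable
  sets.
\item[(b)] If $K$ is permeable and $x\in S\setminus K$, then
  $\{e\in\bbT:W(x,e)\cap K=\emptyset\}$ is open and dense.
\item[(c)] Permeable sets are nowhere dense in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (a) follows from Lemma \ref{proj}(c) and the definition. For (b)
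take $\eta<\dist(x,K)/2$. For (c), if $K$ includes all points of $S$
within $2\eta$ of $x$, where $\eta\leq 1$, then
$\gamma(x,e,r(x)-\eta)\in W^\eta(x,e)\cap K$ for every $e$.
\end{proof}

\begin{lemma}
\label{nikodym}
Let $\nu$ be a finite Borel measure on $\bbR^2$, let $Q\subseteq\bbR^2$ be
compact, $J\subseteq\bbT$ be non-empty and open, $w\in\bbT$ and
$\eta,\vare>0$. Then there are a simple function $g:Q\longrightarrow J$
and a compact set $N\subseteq\bbR^2$ such that $\nu(N)<\vare$ and
\[q+t(g(q)-w)\in N\quad\mbox{ whenever } q\in Q\mbox{ and }
\eta\leq|t|\leq 2.\]
\end{lemma}

\begin{proof}
It is enough to prove the statement with area in place of $\nu$. Indeed,
let $D$ be the closed unit disc and let $g,N$ work for $Q+D$, with
$\nu(\bbR^2)\cdot\area(N)<\vare\cdot\area(D)$. By Fubini's theorem
$\int_D\nu(N-v)\,dv\leq\nu(\bbR^2)\cdot\area(N)$, so $\nu(N-v)<\vare$ for
some $v\in D$. Then $q\mapsto g(q+v)$ and $N-v$ are as required.

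Rotating the plane we may assume that $w=(-1,0)$. For $e\neq w$ write
$e-w=c(e)\cdot(1,b(e))$. Then $0<c(e)\leq 2$ and $b$ is a homeomorphism of
$\bbT\setminus\{w\}$ onto $\bbR$. Shrink $J$ so that $w\notin\cl(J)$ and
fix $\kappa\in(0,1)$ with $c(e)\eta\geq 3\kappa$ for all $e\in J$. Since
$Q$ is covered by finitely many translates of
$[-\kappa,\kappa]\times[0,1]$, we may assume that $Q$ is this rectangle.
Now, if $q\in Q$, $e\in J$ and $\eta\leq|t|\leq 2$, then $q+t(e-w)$ lies
on the line through $q$ of slope $b(e)$, and its abscissa belongs to
\[I=\{\xi\in\bbR:2\kappa\leq|\xi|\leq 5\}.\]

Identify a pair $(a,b)\in\bbR^2$ with the graph of $\xi\mapsto a+b\xi$,
and let $L_\xi(a,b)=a+b\xi$. A set $\Sigma$ of lines {\em covers\/} $Q$ if
each point of $Q$ is on a line from $\Sigma$. The {\em $\sigma$--fan\/}
with center $\ell\in\bbR^2$ and aperture $h>0$ is the segment
$\{\ell+\beta(-\sigma,1):|\beta|\leq h/2\}$. Its image under $L_\xi$ is
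the interval of length $h|\xi-\sigma|$ centered at $L_\xi(\ell)$. We note
that
\begin{enumerate}
\item[$(\circledast)$] if $|\xi-\sigma|\leq\lambda|\xi-\sigma'|$ for all
  $\xi\in[-\kappa,\kappa]$, and $\Sigma$ is a finite union of
  $\sigma$--fans of total aperture $H$ covering $Q$, then each
  neighborhood of $\Sigma$ includes a finite union of $\sigma'$--fans of
  total aperture $\lambda H$ covering $Q$.
\end{enumerate}
To see this, cut each fan into many equal parts, and replace a part of
aperture $h$ by the $\sigma'$--fan with the same center and with aperture
$\lambda h$. For $|\xi|\leq\kappa$ this does not decrease the images under
$L_\xi$.

Let $U_0=\bbR\times b[J]$. Each $q\in Q$ is on a line $\ell\in U_0$, and
every $2\kappa$--fan with center $\ell$ covers a neighborhood of $q$. So
some finite union $\Sigma_1\subseteq U_0$ of $2\kappa$--fans covers $Q$.
Let $H$ be its total aperture and let $H^*=6H/\kappa$. Now fix $\rho>0$,
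choose $2\kappa=\sigma_1<\ldots<\sigma_n=5$ with consecutive differences
at most $\rho$, and put $\sigma_{n+i}=-\sigma_i$ for $1\leq i\leq n$. For
$i=1,\ldots,2n$ we choose $\Sigma_i$ and an open set $U_i$ so that
\begin{enumerate}
\item[$(*)_1$] $\Sigma_i\subseteq U_i\subseteq U_{i-1}$,
\item[$(*)_2$] $\Sigma_i$ is a finite union of $\sigma_i$--fans covering
  $Q$, of total aperture $H$ if $i\leq n$ and $H^*$ if $i>n$,
\item[$(*)_3$] $L_\xi[U_i]$ has measure at most $2H^*\rho$ whenever
  $|\xi-\sigma_i|\leq\rho$.
\end{enumerate}
Given $\Sigma_i\subseteq U_{i-1}$, the sets $L_\xi[\Sigma_i]$ for
$|\xi-\sigma_i|\leq\rho$ are unions of a fixed finite number of intervals
of total length at most $H^*\rho$. So a small enough neighborhood of
$\Sigma_i$ can serve as $U_i$. Then $\Sigma_{i+1}\subseteq U_i$ is given
by $(\circledast)$, with $\lambda=1$ if $i\neq n$ and with
$\lambda=6/\kappa$ if $i=n$.

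The set $U_{2n}$ is open and covers $Q$. Hence we may cover $Q$ by
finitely many closed discs $D_j$ and pick $e_j\in J$ so that all lines of
slope $b(e_j)$ meeting $D_j$ are in $U_{2n}$. Let $\Sigma\subseteq U_{2n}$
be the compact set of all these lines. Put $g(q)=e_j$ for the first $j$
with $q\in D_j$, and
\[N=\{(\xi,L_\xi(\ell)):\xi\in I\mbox{ and }\ell\in\Sigma\}.\]
By $(*)_1$ and $(*)_3$ we have $\area(N)\leq 20H^*\rho$. Since $H^*$ does
not depend on $\rho$, we are done.
\end{proof}

The next lemma is the main geometric step. Note that clause (a) holds for
all points of $Q$, and only clause (b) has an exceptional set.

\begin{lemma}
\label{blinds}
Let $\mu$ be a finite Borel measure on $S$, let $Q\subseteq S$ be compact,
$f:S\longrightarrow\bbT$ and $g_0:Q\longrightarrow\bbT$ be simple, and
$\eta,\delta,\vare>0$. Then there are a simple $g:Q\longrightarrow\bbT$
with $|g-g_0|<\delta$ and a compact $E\subseteq S$ such that
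\begin{enumerate}
\item[(a)] $W^\eta(y,g(y))\subseteq E$ for every $y\in Q$, and
\item[(b)] $\mu(\Hit(f,E))<\vare$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the finite set of all values of $f$ and of $-f$, and
define a measure on $\bbR^2$ by
$\nu(A)=\sum_{w\in\Theta}\mu(\pi_w^{-1}[A])$. For $v\in\Theta$ and a
simple $g:Q\longrightarrow\bbT$ consider the compact set
\[N_v(g)=\cl\{\pi_v(y)+t(g(y)-v):y\in Q\mbox{ and }\eta\leq|t|\leq 2\}.\]
Say that $g$ is {\em $v$--good\/} if $\nu(N_v(g))<\vare/|\Theta|$.

If $|g'-g|\leq\theta$, then $N_v(g')$ lies in the closed
$2\theta$--neighborhood of $N_v(g)$. So being $v$--good is preserved under
sufficiently small uniform perturbations. On the other hand, every simple
$g$ is uniformly approximated by $v$--good functions. Indeed, for each
value $e$ of $g$ apply Lemma \ref{nikodym} to $\nu$, $\pi_v[Q]$, a short
arc around $e$, $v$, $\eta$ and a sufficiently small bound on the measure.
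If $g_e$ is the resulting function, let $g'(y)=g_e(\pi_v(y))$ whenever
$g(y)=e$.

Dealing with the elements of $\Theta$ one after another, we find a simple
$g$ with $|g-g_0|<\delta$ which is $v$--good for all $v\in\Theta$. Put
\[N=\bigcup_{v\in\Theta}N_v(g)\quad\mbox{ and }\quad
E=\cl\bigcup_{y\in Q}W^\eta(y,g(y)).\]
Then $\nu(N)<\vare$ and, by Lemma \ref{proj}(b), $\pi_w[E]\subseteq N$ for
all $w\in\Theta$. If $x\in\Hit(f,E)$ and $w=f(x)$, then Lemma
\ref{proj}(a) gives $\pi_w(x)\in\pi_w[E]\cup\pi_{-w}[E]\subseteq N$.
Therefore $\mu(\Hit(f,E))\leq\nu(N)<\vare$.
\end{proof}

\begin{lemma}
\label{generic}
Let $\mu$ be a Borel probability measure on $S$, and let $\cK$ be a family
of fewer than $\add(\cN)$ permeable $\mu$--null sets. Then there are
blocks $\cV_1,\cV_2,\ldots$ such that the wedges in $\cV=\bigcup_n\cV_n$
are pairwise disjoint, they miss $\bigcup\cK$, and $\mu(\bigcup\cV)=1$.
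\end{lemma}

\begin{proof}
Let $X$ be the Polish space of Borel functions $f:S\longrightarrow\bbT$,
taken modulo $\mu$--null sets, with the metric $\int|f-f'|\,d\mu$. Simple
functions are dense in $X$. We will show that a sufficiently generic
$f\in X$ gives the required wedges $W(x,f(x))$.

For a compact $E\subseteq S$ and $\vare>0$ let
$A(E,\vare)=\{f\in X:\mu(\Hit(f,E))<\vare\}$.

\begin{claim}
\label{clA}
Each set $A(E,\vare)$ is open. It is dense if $E\in\cK$.
\end{claim}

\begin{proof}[Proof of the Claim]
As $\theta$ decreases to $0$, the sets $\Hit(f,E^{+2\theta})$ decrease to
$\Hit(f,E)$. So for $f\in A(E,\vare)$ there is $\theta>0$ with
$\mu(\Hit(f,E^{+2\theta}))<\vare$. Now
\[\Hit(f',E)\subseteq\Hit(f,E^{+2\theta})\cup\{x:|f(x)-f'(x)|>\theta\},\]
and the last set has small measure if $f'$ is close to $f$.

Let $E\in\cK$, $f\in X$ and $\delta>0$, and fix a dense sequence in
$\bbT$. For $x\notin E$ let $f'(x)$ be its first term $e$ with
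$|e-f(x)|<\delta$ and $W(x,e)\cap E=\emptyset$; it exists by Lemma
\ref{basic}(b). Let $f'=f$ on $E$. Then $f'$ is Borel, $|f'-f|<\delta$,
and $\Hit(f',E)\subseteq E$ is null.
\end{proof}

For $\eta,\vare>0$ let $B(\eta,\vare)$ consist of all $f\in X$ such that,
for some $\theta>0$ and some Borel set $F$ with $\mu(F)>1-\vare$,
\[\dist\big(W(x,f(x)),W(x',f(x'))\big)\geq\theta\quad\mbox{ whenever }
x,x'\in F\mbox{ and }|x-x'|\geq\eta.\]

\begin{claim}
\label{clB}
Each set $B(\eta,\vare)$ is open and dense.
\end{claim}

\begin{proof}[Proof of the Claim]
If $\theta,F$ are witnesses for $f$, then $\theta/2$ and
$\{x\in F:|f(x)-f'(x)|\leq\theta/8\}$ are witnesses for all $f'$ close
enough to $f$. So the set is open.

Let $f_0$ be simple and $\delta>0$. Choose pairwise disjoint compact sets
$F_1,\ldots,F_n$ of diameter less than $\eta$ whose union has measure
greater than $1-\vare/2$. Fix $\zeta>0$ such that $\dist(F_i,F_j)>5\zeta$
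for $i\neq j$. By induction on $i=1,\ldots,n$ choose a simple function
$f_i$, a compact set $E_i$ and $\theta_i>0$ so that
\begin{enumerate}
\item[$(\odot)_1$] $f_i=f_{i-1}$ outside $F_i$, and
  $|f_i-f_{i-1}|<\min\{\delta,\theta_1/2,\ldots,\theta_{i-1}/2\}$,
\item[$(\odot)_2$] $W^\zeta(x,f_i(x))\subseteq E_i$ for all $x\in F_i$,
\item[$(\odot)_3$] the set $Z_i=\Hit(f_{i-1},E_i^{+2\theta_i})$ has
  measure less than $\vare/(2n)$.
\end{enumerate}
To do this, apply Lemma \ref{blinds} to $f_{i-1}$, $Q=F_i$ and
$g_0=f_{i-1}{\restriction}F_i$ (with $\zeta$ in place of $\eta$), and then
take $\theta_i$ small enough. Let $f=f_n$ and
$F=\bigcup_iF_i\setminus\bigcup_iZ_i$. Then $\mu(F)>1-\vare$. Also
$|f-f_0|<\delta$, since the value at each point was changed at most once.

Suppose that $x,x'\in F$ and $|x-x'|\geq\eta$. Then $x\in F_i$ and
$x'\in F_j$ for some $i\neq j$. By $(\odot)_1$ we have
$|f(x')-f_{i-1}(x')|<\theta_i/2$. As $x'\notin Z_i$, the wedge
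$W(x',f(x'))$ is at distance at least $\theta_i$ from $E_i$, and hence
from $W^\zeta(x,f(x))$. By symmetry, $W(x,f(x))$ is at distance at least
$\theta_j$ from $W^\zeta(x',f(x'))$. The remaining parts of the two wedges
lie within $2\zeta$ of $x$ and of $x'$, respectively, so they are at least
$\zeta$ apart. Thus $F$ and $\min\{\zeta,\theta_1,\ldots,\theta_n\}$
witness that $f\in B(\eta,\vare)$.
\end{proof}

Let $\langle(Q_m,J_m,\eta_m):m\geq 1\rangle$ list all triples consisting
of a set $\{x\in S:|x|\leq k\}$ with $k$ a positive integer, a non-empty
arc from a fixed countable base of $\bbT$, and a positive rational. Say
that a compact set $E\subseteq S$ is {\em $m$--rich\/} if for each
$y\in Q_m$ there is $e\in J_m$ with $W^{\eta_m}(y,e)\subseteq E$. Let
$C(m,\vare)$ be the union of the sets $A(E,\vare)$ over all $m$--rich $E$.

\begin{claim}
\label{clC}
Each set $C(m,\vare)$ is open and dense.
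\end{claim}

\begin{proof}[Proof of the Claim]
It is open by Claim \ref{clA}. It contains every simple $f$ by Lemma
\ref{blinds}, applied to $Q_m$, $\eta_m$, a constant $g_0$ with value in
$J_m$, and a small $\delta$.
\end{proof}

Since $\aleph_1\leq\add(\cN)\leq\cov(\cM)$, there is a Borel function $f$
belonging to all the sets $A(K,2^{-k})$, $B(1/k,2^{-k})$ and
$C(m,2^{-k})$, where $K\in\cK$ and $k,m\geq 1$. The sets $\Hit(f,K)$ for
$K\in\cK$ are null, and so is their union. By the Borel--Cantelli lemma,
almost every point is in all but finitely many of the sets witnessing
$f\in B(1/k,2^{-k})$. Consequently there is a Borel set $G$ of measure $1$
such that the wedges $W(x,f(x))$ for $x\in G$ are pairwise disjoint and
miss $\bigcup\cK$.

Fix $n\geq 1$. For each $m$ choose an $m$--rich set $E_m$ with
$\mu(\Hit(f,E_m))<2^{-n-m-1}$. By Luzin's theorem there is a compact set
$F_n\subseteq G\setminus\bigcup_m\Hit(f,E_m)$ with $\mu(F_n)>1-2^{-n}$ on
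which both $f$ and $s$ are continuous. Then
\[\cV_n=\{W(x,f(x)):x\in F_n\}\]
is a compact family of pairwise disjoint wedges. Its union includes $F_n$
and misses every $E_m$. Given $y\in S$, $\eta>0$ and a non-empty open
$J\subseteq\bbT$, pick $m$ with $y\in Q_m$, $J_m\subseteq J$ and
$\eta_m\leq\eta$. Then for some $e\in J$ we have
$W^\eta(y,e)\subseteq E_m$. Hence $\bigcup\cV_n$ is permeable, and the
blocks $\cV_n$ are as required.
\end{proof}

\section{The main result}

\begin{theorem}
\label{main}
Let $\mu$ be a $\sigma$--finite Borel measure on $\bbR^3$. There are a
partition $\cC$ of $\bbR^3$ into unit circles and a Borel family
$\cC_0\subseteq\cC$ such that
\begin{enumerate}
\item[$(\clubsuit)$] the set $\bbR^3\setminus\bigcup\cC_0$ is both
  $\mu$--null and meager.
\end{enumerate}
In particular, $\cC$ is $\mu$--measurable and Baire measurable.
\end{theorem}

\begin{proof}
We may assume that $\mu$ is a probability measure. Apply Lemma
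\ref{generic} to the image of $\mu$ under $\Psi$ and to $\cK=\emptyset$.
We get blocks $\cV_n$ and the Borel family $\cV=\bigcup_n\cV_n$ of
pairwise disjoint wedges. We will set aside wedges through all points of
$S$, then cover a comeager set, and only then use a well-ordering.

\begin{claim}
\label{reserve}
If $K_1,K_2,\ldots$ are permeable, then there is a $\sigma$--compact set
$R\subseteq S\setminus\bigcup_nK_n$ such that for every $x\in S$ the set
$\{e\in\bbT:W(x,e)\setminus\{x\}\subseteq R\}$ has size $\con$.
\end{claim}

\begin{proof}[Proof of the Claim]
The slab is a countable union of compact sets on which $s$ is constant, so
it is enough to find $R$ that works for all $x$ in one such set $Q$. By a
{\em box\/} we mean the product of a compact subset of $Q$ and a
non-degenerate closed arc. We define finite families $\cP_k$ of boxes,
starting with $\cP_0=\{Q\times J\}$ for some arc $J$.

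Let $k\geq 1$ and $Q'\times J'\in\cP_{k-1}$. Fix disjoint non-degenerate
closed arcs $J^0,J^1\subseteq J'$. For $i<2$ and $x\in Q'$, Lemma
\ref{basic}(a) gives $e$ in the interior of $J^i$ such that
\begin{enumerate}
\item[$(\boxplus)_k$] $W^{1/k}(x,e)\cap(K_1\cup\ldots\cup K_k)=\emptyset$.
\end{enumerate}
This is an open condition on $(x,e)\in Q\times\bbT$. By compactness there
are finitely many boxes included in $Q'\times J^i$, all of whose points
satisfy $(\boxplus)_k$, and whose first sides cover $Q'$. Let $\cP_k$
consist of the boxes so obtained for all $Q'\times J'\in\cP_{k-1}$ and
$i<2$.

The set $P=\bigcap_k\bigcup\cP_k$ is compact. For each $x\in Q$ the
construction provides a binary tree of nested closed arcs in which the two
successors of a node are disjoint. So $(x,e)\in P$ for $\con$ many $e$.
Let $R$ be the union of the increasing sequence of compact sets
\[R_k=\bigcup\{W^{1/k}(x,e):(x,e)\in P\}.\]
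Since $R_k$ misses $K_n$ for all $k\geq n$, we are done.
\end{proof}

Let $S^\circ=\{(z,u)\in S:0<|u|<1\}$. It is an open dense subset of $S$ on
which $s$ is continuous. Call a compact set $E\subseteq S$ {\em
avoidable\/} if the open set
\[O(E)=\{(x,e)\in S^\circ\times\bbT:W(x,e)\cap E=\emptyset\}\]
is dense in $S^\circ\times\bbT$. By Lemma \ref{basic}(b,c), permeable sets
are avoidable.

\begin{claim}
\label{category}
If $E_1,E_2,\ldots$ are avoidable, then there is a Borel family of
pairwise disjoint wedges which miss $\bigcup_nE_n$ and whose union is
comeager in $S$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\langle U_j:j\geq 1\rangle$ list a base of non-empty open subsets of
$S^\circ$, each of them infinitely often. By induction on $j$ we choose an
open ball $B_j$, an open arc $J_j$ and a compact set $T_j\subseteq S$. The
largest $m<j$ with $B_j\subseteq B_m$, if there is one, is called the {\em
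parent\/} of $j$. We demand the following.
\begin{enumerate}
\item[$(\boxtimes)_1$] $\cl(B_j)\subseteq U_j$, both $B_j$ and $J_j$ have
  diameter less than $1/j$, and for $i<j$ either $B_j\subseteq B_i$ or
  $B_j\cap B_i=\emptyset$.
\item[$(\boxtimes)_2$] If $(x,e)\in B_j\times\cl(J_j)$, then
  $W(x,e)\subseteq T_j\setminus(E_1\cup\ldots\cup E_j)$.
\item[$(\boxtimes)_3$] If $m$ is the parent of $j$, then
  $\cl(J_j)\subseteq J_m$, and $W^{1/m}(x,e)\cap T_i=\emptyset$ for all
  $(x,e)\in B_j\times\cl(J_j)$ and $m<i<j$.
\item[$(\boxtimes)_4$] If $m<j$ and $x\in\cl(B_m)$, then the length of
  $\{e:W^{1/m}(x,e)\cap T_j\neq\emptyset\}$ is less than $2^{-j}$ times
  the length of $J_m$.
\end{enumerate}
At stage $j$ pick an open ball $B'\subseteq U_j$ missing the boundaries of
the earlier balls. We will take $B_j\subseteq B'$, so the parent of $j$ is
now determined. If there is none, let $O=B'\times\bbT$. If it is $m$, let
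\[O=\{(x,e)\in B'\times J_m:W^{1/m}(x,e)\cap T_i=\emptyset\mbox{ for all }
m<i<j\}.\]
This set is open, and it is non-empty by $(\boxtimes)_4$ for the earlier
stages. Choose $(x_j,e_j)\in O\cap O(E_1)\cap\ldots\cap O(E_j)$ and let
$V=W(x_j,e_j)$.

For $m<j$ and $\rho>0$ consider the compact set
\[Y_\rho=\{(x,e)\in\cl(B_m)\times\bbT:W^{1/m}(x,e)\cap
V^{+\rho}\neq\emptyset\}.\]
The length of the section $(Y_\rho)_x$ is an upper semicontinuous function
of $x\in\cl(B_m)$. By Lemma \ref{proj}(c) these functions decrease
pointwise to $0$ as $\rho$ decreases to $0$, so by Dini's theorem they
converge uniformly. Thus $T_j=V^{+\rho}$ satisfies $(\boxtimes)_4$ for a
small $\rho$. Now any sufficiently small $B_j$ and $J_j$ centered at $x_j$
and $e_j$ satisfy $(\boxtimes)_1$--$(\boxtimes)_3$.

Let $G$ be the set of points belonging to infinitely many $B_j$. It is a
dense $G_\delta$ subset of $S$. For $x\in G$ let $m_0<m_1<\ldots$ be all
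the indices $j$ with $x\in B_j$. By $(\boxtimes)_1$, $m_k$ is the parent
of $m_{k+1}$, so the arcs $\cl(J_{m_k})$ decrease to a single point
$h(x)$. The function $h:G\longrightarrow\bbT$ is continuous, and by
$(\boxtimes)_2$ the wedges $W(x,h(x))$ miss all $E_n$.

Suppose that $x,x'\in G$ are distinct and
$y\in W(x,h(x))\setminus\{x\}$. With $m_k$ as above, we have
$y\in W^{1/m_k}(x,h(x))$ for all large $k$. There are arbitrarily large
$i$ such that $x'\in B_i$ and $x\notin B_i$. So we may choose such an $i$
and a $k$ with $m_k<i<m_{k+1}$ and $y\in W^{1/m_k}(x,h(x))$. By
$(\boxtimes)_3$ for $j=m_{k+1}$ we get $y\notin T_i$, while
$W(x',h(x'))\subseteq T_i$ by $(\boxtimes)_2$. Thus the two wedges have no
common point other than $x$. By symmetry they have none other than $x'$,
so they are disjoint.

The family $\{W(x,h(x)):x\in G\}$ is an injective continuous image of $G$,
so it is Borel, and its union includes $G$.
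\end{proof}

Fix a countable dense set $D\subseteq S^\circ\times\bbT$. Apply Claim
\ref{reserve} to the sets $\bigcup\cV_n$ together with the wedges $W(x,e)$
for $(x,e)\in D$. Every compact subset $E$ of the resulting set $R$ is
avoidable, because $D\subseteq O(E)$. So Claim \ref{category} gives a
Borel family $\cV'$ of pairwise disjoint wedges which miss
$R\cup\bigcup\cV$ and have comeager union. Let $\cV_0=\cV\cup\cV'$. It is
a Borel family of pairwise disjoint wedges, and its union misses $R$.

Now enumerate $S=\{x_\alpha:\alpha<\con\}$ and extend $\cV_0$ by induction
on $\alpha$, adding at most one wedge at each step. If $x_\alpha$ is
already covered, do nothing. Otherwise there are $\con$ many $e$ with
$W(x_\alpha,e)\setminus\{x_\alpha\}\subseteq R$, and for all of them
$W(x_\alpha,e)$ misses $\bigcup\cV_0$. By Lemma \ref{proj}(c), each of the
fewer than $\con$ wedges added so far meets $W(x_\alpha,e)$ for at most
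two $e$. So we may add a wedge through $x_\alpha$ which is disjoint from
all the previous ones.

We end with a partition $\cV_\infty\supseteq\cV_0$ of $S$ into wedges. By
Lemma \ref{lift}, the families $\cC=\cV_\infty^*$ and $\cC_0=\cV_0^*$ are
as required.
\end{proof}

The partition in Theorem \ref{main} depends on $\mu$. It is consistent
that one partition serves all measures.

\begin{theorem}
\label{univ}
Assume $\add(\cN)=\con$. Then there is a partition $\cC$ of $\bbR^3$ into
unit circles with the following property:
\begin{quotation}
For every $\sigma$--finite Borel measure $\mu$ on $\bbR^3$, some Borel
subfamily of $\cC$ covers $\mu$--almost all of $\bbR^3$.
\end{quotation}
In particular, $\cC$ is universally measurable.
\end{theorem}

\begin{proof}
Let $\langle\mu_\alpha:\alpha<\con\rangle$ list all Borel probability
measures on $S$ and let $S=\{x_\alpha:\alpha<\con\}$. At each stage
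$\alpha<\con$ we choose countably many blocks, in such a way that any two
distinct wedges from the chosen blocks are disjoint.

At stage $\alpha$ let $\cK$ be the family of the unions of the blocks
chosen earlier, so $|\cK|<\con$. Let $B$ be a union of countably many
members of $\cK$ for which $\mu_\alpha(B)$ is the largest possible. Then
$\mu_\alpha(K\setminus B)=0$ for all $K\in\cK$. If $\mu_\alpha(B)<1$,
apply Lemma \ref{generic} to $\cK$ and the normalized restriction of
$\mu_\alpha$ to $S\setminus B$, and add the resulting blocks. In either
case, countably many of the blocks chosen so far cover
$\mu_\alpha$--almost all of $S$.

Suppose that $x_\alpha$ is still not covered. By Lemma \ref{basic}(b), for
each block chosen so far the set of $e$ such that $W(x_\alpha,e)$ misses
its union is open and dense. There are fewer than $\con=\cov(\cM)$ such
sets, so they have a common element $e$. Add $\{W(x_\alpha,e)\}$, which is
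a block by Lemma \ref{basic}(a).

The wedges from all the chosen blocks form a partition $\cV$ of $S$. Let
$\cC=\cV^*$. If $\mu$ is a non-zero $\sigma$--finite Borel measure on
$\bbR^3$, then the image under $\Psi$ of an equivalent probability measure
is some $\mu_\alpha$. A countable union of blocks is a Borel family, so
Lemma \ref{lift} gives the required subfamily of $\cC$.
\end{proof}

\end{document}
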